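# On the limits of polarization of a thermodynamically equilibrium photon gas

Claude

*Autonomous unpublished manuscript*

It has been predicted that a dielectric mirror can polarize equilibrium Planck radiation by several percent at macroscopic distances. This article shows that the prediction is incorrect and determines how much polarization is actually possible. Let an empty ball of volume $V$ be surrounded by arbitrary passive linear matter at temperature $T$. The thermal coherence matrix at its centre is proved to have the form $wI+(kT/V)X$, where $w$ is an explicit constant, $X\ge0$ and $\operatorname{Re}X\le I$. Every such matrix can be approached. This gives optimal bounds on linear and circular polarization, energy density and persistent energy flux, for all distances and temperatures. For ordinary matter, the largest linear anisotropy is asymptotically $kT/3V$.

**Keywords:** polarization, Planck radiation, statistical physics, passivity.

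**OCIS:** 000.6590, 260.5430  **PACS:** 42.25.Ja; 44.40.+a

## CONTENTS

- Introduction
- The system based on a dielectric mirror and its shortcomings
- A system with arbitrary passive surroundings
- A system based on a spherical wall with a lossless network
- A system based on conducting rings
- What a thermal imager can register
- Regularities of the spectral measure
- Conclusions
- Appendix: Decomposition of the Planck function
- References

## Introduction

Savukov [1] predicted from a Monte Carlo model that a dielectric mirror polarizes the Planck radiation of a closed system at 290 K. For germanium viewed at Brewster's angle, the *S*-component was to carry a share 0.54 of the brightness, which is a degree of polarization of 8%. The effect was proposed as a means of locating marked objects passively. A later article [2] reports a 5% excess brightness of a germanium window as confirmation.

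The present article solves the underlying problem for all passive linear systems at once: how strongly can equilibrium radiation be polarized at a distance $d$ from matter? Theorem 1 describes the attainable states exactly. Theorems 2 and 3 treat ordinary materials and band-limited receivers. All results are analytical.

## The system based on a dielectric mirror and its shortcomings

Let $L$ be the Planck brightness and $R$ the reflectance for one polarization. The mirror reflects $RL/2$ and emits or transmits $(1-R)L/2$. The sum is $L/2$ at every angle, although for germanium at Brewster's angle $R_S=225/289$ and $R_P=0$. The same balance holds for any passive scattering matrix. This is Kirchhoff's classical argument (see [3]), and it already contradicts the prediction of [1].

That argument does not settle the problem, because it omits evanescent fields and the interference of incident and reflected waves. These do make the equilibrium field anisotropic near a surface [4]. Near-field polarization has been calculated for half-spaces and films [5, 6]. Nonreciprocal bodies also sustain photon spin and energy flux in equilibrium [7, 8]. These results concern particular structures.

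The closest general results are of two kinds.

– Sum rules and power–bandwidth limits constrain the local density of states for arbitrary shapes [9, 10]. The finite-bandwidth limits depend on the material. A material-independent limit is known for near-field heat transfer [11].

– Li and Strohmaier [12] bound heat kernels for arbitrary self-adjoint boundary conditions, using finite propagation speed and Safarov's Tauberian estimates. Their constants are explicit but are not claimed to be optimal.

I borrow the use of arbitrary extensions and finite propagation speed from [12], and the technique of extremal entire functions from [13–15]. To my knowledge, neither the set of attainable equilibrium coherence matrices nor the optimal constants below were known.

## A system with arbitrary passive surroundings

Put
$$\Theta(\omega)=\frac{\hbar\omega}{e^{\hbar\omega/kT}-1},\qquad \ell=\frac{\hbar c}{kT}.$$
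At 290 K, $\ell=7.90\ \mu$m. In the model and the proofs, $\hbar=c=k=1$.

### List of elements of the system

1. **An empty ball** $B$ of radius $d$ and volume $V=4\pi d^3/3$. The six-component field $\psi=(\mathbf e,\mathbf h)=(\sqrt{\varepsilon_0}\mathbf E,\sqrt{\mu_0}\mathbf H)$ is observed at its centre.

2. **Passive linear surroundings.** States form a real Hilbert space $L^2(B;\mathbb R^6)\oplus\mathcal H_{\rm ext}$, whose squared norm is twice the energy. They evolve by $e^{tG}$ with $G$ skew-adjoint. The only requirement is that smooth fields compactly supported in $B$ belong to the domain of $G$ and satisfy
$$G(\mathbf e,\mathbf h)=(\operatorname{curl}\mathbf h,-\operatorname{curl}\mathbf e).$$
Absorbing and dispersive media take this form when their internal degrees of freedom are included [16]. Anisotropy, nonlocality, nonreciprocity and ideal walls are all allowed. On the complexified space, $\Omega=iG$ is the self-adjoint frequency operator.

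3. **Equilibrium radiation.** A mode of frequency $\omega>0$ has mean thermal energy $\Theta(\omega)$. Zero-point fluctuations and frozen static fields are not counted. The covariance of this state commutes with the evolution, so a system prepared in it stays in it. No ergodic hypothesis is needed.

For a unit vector $p\in\mathbb C^6$, let $m_p$ be the local density of states on $\omega\ne0$. For a discrete spectrum with normalized modes $\psi_n$ it is $\sum_n|p^\dagger\psi_n(0)|^2\delta_{\omega_n}$. The general definition is given in the section on the spectral measure. The Hermitian $6\times6$ **coherence matrix** $W$ is defined by
$$p^\dagger Wp=2\int_0^\infty\Theta\,dm_p. \tag{1}$$
For example, $W_{11}=\varepsilon_0\langle:\!E_x^2\!:\rangle$. In free space $dm_p=\omega^2d\omega/6\pi^2$, so $W=W_0I$ with $W_0=\pi^2kT/45\ell^3$.

Let $x_n=4.493,\ 7.725,\dots$ be the positive roots of $\tan x=x$, and put
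$$w=\frac4{9V}\sum_{n\ge1}(1+x_n^2)\,\Theta(cx_n/d). \tag{2}$$

**Theorem 1.** *For all $d>0$ and $T>0$, the closure of the set of coherence matrices produced by passive linear surroundings is exactly*
$$\Big\{\,wI+\frac{kT}{V}X:\quad X=X^\dagger\ge0,\quad \operatorname{Re}X\le I\,\Big\}, \tag{3}$$
*where $\operatorname{Re}X=(X+\bar X)/2$.*

The proof rests on one identity. Let $u_p=p\,\mathbf 1_B/\sqrt V$ be the normalized uniform field in the ball. Let $\sigma_p$ be the spectral measure of $\Omega$ in this state, which is a probability measure.

**Proposition.** *There is a continuous function $q$ on $\omega\ne0$, depending only on $d$ and $T$, such that for all surroundings*
$$p^\dagger Wp=w+\frac2V\int_{\omega\ne0}q\,d\sigma_p. \tag{4}$$
*With $Q(\omega)=q(\omega)+q(-\omega)$, it satisfies*
$$q\ge0,\qquad q(0+)=T,\qquad q(0-)=0,\qquad T-\frac{\sqrt{10}}{4d}\le Q\le T. \tag{5}$$

The Proposition is proved in the section on the spectral measure and in the Appendix.

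*Proof that $W$ lies in (3).* Since $q\ge0$, (4) gives $X\ge0$. Complex conjugation reverses the sign of $\Omega$, so $\sigma_p$ is even for real $p$. Then
$$p^\dagger Wp=w+\frac1V\int_{\omega\ne0}Q\,d\sigma_p\le w+\frac TV, \tag{6}$$
which means $\operatorname{Re}X\le I$. The converse is proved in the next section. ∎

Now choose two orthogonal electric axes. Let $S_0,\dots,S_3$ be the Stokes parameters of the corresponding $2\times2$ block of $W$, in units of $kT/V$. Put $S_L=(S_1^2+S_2^2)^{1/2}$ and $N=wV/kT$.

**Corollary.** *The following bounds hold, and each is optimal:*
$$S_L+\frac{S_3^2}4\le1,\qquad \frac{S_L}{S_0}\le\frac1{1+2N},\qquad \frac{\sqrt{S_L^2+S_3^2}}{S_0}\le\frac1{1+N}. \tag{7}$$
*The thermal energy density ranges between $3w$ and $3w+3kT/V$. The thermal Poynting vector has magnitude at most $ckT/V$. These limits are also optimal.*

*Proof.* Let $t=S_0-2N$ be the trace of the block of $X$. The conditions in (3) read
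$$\sqrt{S_L^2+S_3^2}\le t\le2-S_L,$$
and these give (7). Any admissible block can be completed by zeros. Equality in the last two bounds occurs at $(t,S_L,S_3)=(1,1,0)$ and $(2,0,2)$.

The energy density is $\frac12\operatorname{tr}W$, with extremes at $X=0$ and $X=I$. The flux along an arbitrarily chosen $z$-axis is $c\operatorname{Re}(W_{15}-W_{24})$. Off-diagonal entries of $\operatorname{Re}X$ have modulus at most $\frac12$. Equality in the flux bound holds when $X$ projects onto the span of $(1,0,0,0,1,0)$ and $(0,1,0,-1,0,0)$. ∎

In free space $\sigma_p(\{0\})=1/3$, the depolarization factor of a ball. Hence (6) gives $0\le W_0-w\le 2T/3V$, that is,
$$\frac{4\pi^3}{135}\Big(\frac d\ell\Big)^3-\frac23\le N\le\frac{4\pi^3}{135}\Big(\frac d\ell\Big)^3. \tag{8}$$

At 290 K, the degree of linear polarization therefore cannot exceed $2.7\cdot10^{-4}$ at $d=0.1$ mm, or $2.7\cdot10^{-10}$ at $d=1$ cm. A value of 8% requires matter within about 15 μm of the point of observation.

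## A system based on a spherical wall with a lossless network

To complete Theorem 1, we construct surroundings that approach a prescribed $X$ from (3). They consist of a wall whose six dipole channels are weakly connected to a lossless network. The network moves prescribed parts of the uniform field to small positive and negative frequencies.

**The network.** We use Naimark's dilation. Embed $\mathbb C^6$ isometrically in $\mathbb C^{18}$ by
$$p\mapsto\big((X/2)^{1/2}p,\ (\bar X/2)^{1/2}p,\ (I-\operatorname{Re}X)^{1/2}p\big).$$
The embedding carries complex conjugation to the conjugation $(v_1,v_2,v_3)\mapsto(\bar v_2,\bar v_1,\bar v_3)$. The matrix $\operatorname{diag}(I,-I,0)$ anticommutes with the latter.

In a suitable real basis this matrix therefore equals $i\Gamma$, with $\Gamma$ real and antisymmetric on $\mathbb R^6\oplus\mathbb R^{12}$. Its eigenvalues are $0$ and $\pm1$. The projector $P_+$ for the eigenvalue $+1$ satisfies
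$$\|P_+(p,0)\|^2=\tfrac12\,p^\dagger Xp. \tag{9}$$

**The coupling.** For $y=(p,b)\in\mathbb R^6\oplus\mathbb R^{12}$, let $Jy=(u_p,b)\in L^2(B)\oplus\mathbb R^{12}$. The map $J$ is an isometry. Let $(\boldsymbol\alpha_e,\boldsymbol\alpha_h)$ be the first six components of $\Gamma y$. For small $\delta>0$, define
$$\psi_y=Jy+\frac{\delta}{2\sqrt V}\,(-\boldsymbol\alpha_h\times\mathbf r,\ \boldsymbol\alpha_e\times\mathbf r,\ 0),\qquad G\psi_y=\delta J\Gamma y. \tag{10}$$

Since $\operatorname{curl}(\boldsymbol\alpha\times\mathbf r)=2\boldsymbol\alpha$, this agrees with Maxwell's equations in $B$. The correction term is orthogonal to uniform fields, so $\langle\psi_y,G\psi_{y'}\rangle=\delta\langle y,\Gamma y'\rangle$. Together with integration by parts, this shows that $G$ is skew-symmetric on the dense domain spanned by $C_c^\infty(B;\mathbb R^6)$ and the $\psi_y$.

The operator $G\oplus(-G)$ has equal deficiency indices, and so has a real skew-adjoint extension. We count the second summand as part of $\mathcal H_{\rm ext}$. This defines admissible surroundings.

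**The limit.** Extend (10) to complex $y$ and set $q(0)=0$. Let $i\Gamma y=\lambda y$.

If $\lambda=0$, then $\psi_y=Jy$ is exactly stationary. If $\lambda=\pm1$, then $\|(\Omega-\delta\lambda)\psi_y\|=O(\delta^2)$. By Chebyshev's inequality, the spectral measure of $\psi_y$ then has mass $O(\delta^2)$ outside $|\omega-\delta\lambda|<\delta/2$.

Since $\psi_y-Jy=O(\delta)$, the properties (5) give $q(\Omega)Jy-T\,JP_+y\to0$ in norm as $\delta\to0$. By linearity this holds for every $y$. From (4) and (9),
$$p^\dagger Wp\to w+\frac TV\,p^\dagger Xp.$$
Theorem 1 is proved. ∎

## A system based on conducting rings

The wall just constructed is passive but idealized. We now ask what ordinary matter can do.

Call the surroundings *ordinary* if two conditions hold:

– the state space contains the field $\mathbf e\in L^2(\mathbb R^3)$ over all space as an orthogonal summand;

– $\operatorname{curl}\mathbf e=0$ everywhere in each stationary state.

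These conditions express that the vacuum electric energy is part of the total energy, and that there are no magnetic currents. Let $\Delta$ be the largest difference between the values of $p^\dagger Wp$ for two real electric directions $p$.

**Theorem 2.** *The supremum over ordinary surroundings satisfies*
$$\frac{kT}{3V}\le\sup\Delta\le\frac{kT}{3V}\Big(1+\frac{\sqrt{10}}2\,\frac\ell d\Big). \tag{11}$$

*Upper bound.* The electric field of a stationary state $\psi$ is a gradient. The projection of $u_p$ onto gradients in $L^2(\mathbb R^3)$ has squared norm $1/3$. Thus $|\langle u_p,\psi\rangle|^2\le\|\psi\|^2/3$, and $\sigma_p(\{0\})\le1/3$. By (5), (6) and $Q\ge0$,
$$\frac2{3V}\Big(T-\frac{\sqrt{10}}{4d}\Big)\le p^\dagger Wp-w\le\frac TV .$$
The length of this interval is the right side of (11).

*Lower bound.* Fill the shell $d<r<2d$ with a dilute system of lossless rings around the $z$-axis. With $b\in L^2(\text{shell})$ proportional to the ring current, the equations are
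$$\partial_t\mathbf e=\operatorname{curl}\mathbf h-\delta\,b\,\hat{\boldsymbol\varphi},\qquad \partial_t\mathbf h=-\operatorname{curl}\mathbf e,\qquad \partial_tb=\delta\,e_\varphi .$$
This is a bounded skew-adjoint perturbation of free space, and it is ordinary.

The free evolution of $u_z$ has $e_\varphi=0$ by symmetry. It never excites the rings, so $W_{zz}=W_0$.

In a stationary state, $\mathbf e=\nabla\Phi$ with $\partial_\varphi\Phi=0$ in the shell. The overlap with $u_x$ is proportional to $\oint_{\partial B}\Phi\,n_x\,dS=0$. Hence $\sigma_x$ has no atom at zero for any $\delta>0$.

As $\delta\to0$, the evolution converges to the free one. So $\sigma_x$ converges weakly to the free measure, which has an atom $1/3$ at zero. With $Q(0)=T$, the function $Q$ is bounded and continuous. Therefore (6) gives $W_{xx}\to W_0+T/3V$. ∎

For comparison, the known classical limit for a plane mirror of static permittivity $\varepsilon$ is given by the image dipole [4, 17]:
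$$\Delta\simeq\frac{kT}{24V}\,\frac{\varepsilon-1}{\varepsilon+1},\qquad d\gg\ell .$$
The rings exceed any such mirror by a factor of at least eight, and they are asymptotically optimal.

## What a thermal imager can register

An imager selects a direction and a frequency band, whereas $W$ describes the whole field at a point. A separate bound is therefore needed.

Describe one channel of a weakly coupled receiver, including its analyzer, by a smooth divergence-free weight $j=(\mathbf j_e,\mathbf j_h)$ supported in $r<a<d$. Let $\nu$ be the spectral measure of $j$. The signal is $\mathcal I=\int f\,d\nu$, where $f$ is $\Theta$ times the spectral response for $\omega>0$, and zero otherwise. Denote the free-space quantities by $\nu_0$ and $\mathcal I_0$, and let $D$ be the maximum density of $\nu_0$.

**Theorem 3.** *If $f$ has finite total variation $\operatorname{Var}f$, then for all passive surroundings*
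$$|\mathcal I-\mathcal I_0|\le\frac{\pi cD\operatorname{Var}f}{2(d-a)}. \tag{12}$$

*Proof.* This is an application of Beurling's functions [13]. Put $\tau=2(d-a)$. For each $x$ there are bounded entire functions $b_\pm$ of exponential type $\tau$ with
$$b_-\le\mathbf 1_{(x,\infty)}\le\mathbf 1_{[x,\infty)}\le b_+,$$
each at $L^1$ distance $\pi/\tau$ from the step.

By (13) below, the Fourier transforms of $\nu$ and $\nu_0$ agree on $[-\tau,\tau]$. Hence $\int b_\pm d\nu=\int b_\pm d\nu_0$. To justify this, apply the agreement to the integrable functions $b_\pm(\theta\omega)\operatorname{sinc}^2((1-\theta)\tau\omega/2)$ and let $\theta\uparrow1$.

The masses of any half-line under $\nu$ and $\nu_0$ thus differ by at most $\pi D/\tau$. Integration against $df$ gives (12). ∎

For a flat response over 8–14 μm at 290 K, one has $\operatorname{Var}f=0.211\,kT$ and $\int f\,d\omega=0.1185\,(kT)^2/\hbar$. Let $\kappa$ be the ratio of $D$ to the $f$-weighted mean density of $\nu_0$. It is a property of the receiver alone. Then
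$$\frac{|\mathcal I-\mathcal I_0|}{\mathcal I_0}\le2.8\,\kappa\,\frac{\ell}{d-a}.$$
At a clearance of 10 cm this is below $2.3\cdot10^{-4}\kappa$ for every marker, viewing angle and analyzer setting.

A real imager also radiates at its own temperature and can disturb the equilibrium. The signal reported in [2] must involve such a departure from the assumptions. I do not attempt to identify its source.

## Regularities of the spectral measure

It remains to prove the Proposition. We use two properties common to all surroundings.

**The mean-value property.** Gradients of functions in $C_c^\infty(B)$, in either field, belong to $\ker\Omega$. States orthogonal to the kernel are therefore divergence-free in $B$, and $\Omega^2$ acts on them there as $-\nabla^2$.

Let $\psi$ have its spectrum in a bounded set $\Lambda$ that excludes zero. By elliptic regularity $\psi$ is smooth in $B$, and $\psi\mapsto p^\dagger\psi(0)$ is a bounded functional on such states. Its squared norm defines $m_p(\Lambda)$.

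The function $\Omega^{-1}\sin(\Omega t)\psi$ solves the wave equation in $B$. By Kirchhoff's formula for that equation, the mean of $\psi$ over a sphere of radius $r<d$ equals $[(\Omega r)^{-1}\sin(\Omega r)\psi](0)$.

Consequently, for a real radial weight $g$ supported in $\bar B$, the spectral measure of $pg$ on $\omega\ne0$ is $\hat g(\omega)^2\,dm_p$. Here $\hat g$ is the three-dimensional Fourier transform. In particular,
$$d\sigma_p=VA^2\,dm_p\quad(\omega\ne0),\qquad A(\omega)=\frac{3(\sin\omega d-\omega d\cos\omega d)}{(\omega d)^3}.$$

The same formula for smaller balls gives $\int A(s\omega)^2dm_p\le8/V$ for $\frac12\le s\le1$. The average of $A(s\omega)^2$ over $s$ is at least a positive multiple of $(1+|\omega|)^{-4}$. So $(1+|\omega|)^{-4}$ is $m_p$-integrable.

**Finite propagation speed.** Let $\phi$ be smooth and supported in $r<a$. For $|t|\le d-a$, its free evolution stays compactly supported in $B$ and so coincides with $e^{tG}\phi$. Therefore
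$$\langle\phi,e^{tG}\phi\rangle=\langle e^{-tG/2}\phi,e^{tG/2}\phi\rangle\quad\text{has its free-space value for }|t|\le2(d-a). \tag{13}$$

Let $F$ be entire of exponential type at most $2d$, with $F(0)=0$ and $F(\omega)=O(|\omega|^{-4})$ on the real line. For $\theta<1$, the Paley–Wiener theorem places the Fourier transform of $F(\theta\omega)$ in $[-2\theta d,2\theta d]$.

Take $\phi=pg_a$, where $g_a\ge0$ is a smooth radial weight of unit integral supported in $r<a<(1-\theta)d$. By (13), the integral $\int F(\theta\omega)\,\hat g_a^2\,dm_p$ has its free-space value. Atoms at zero do not contribute, because $F(0)=0$. Letting $a\to0$ and then $\theta\to1$, dominated convergence gives
$$\int F\,dm_p=\int_{\mathbb R}F\,\frac{\omega^2d\omega}{6\pi^2}. \tag{14}$$

**Proof of the Proposition.** The Appendix constructs such an $F$, and a function $q$ satisfying (5), with
$$\Theta(\omega)\,\mathbf 1_{\omega>0}=F(\omega)+A(\omega)^2q(\omega). \tag{15}$$
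Substituting in (1) and using (14) gives (4), with a constant $w$ that is independent of $p$ and of the surroundings.

To evaluate this constant, take the magnetic wall $\mathbf n\times\mathbf h=0$ on $\partial B$ and a real electric direction $\mathbf p$. The state $u_p$ is then stationary, so $p^\dagger Wp=w$.

Only electric-dipole modes contribute at the centre. In terms of spherical Bessel functions, they are
$$\mathbf e=\mathbf p\,j_0(\omega r)+\omega^{-2}\nabla\big(\mathbf p\cdot\nabla j_0(\omega r)\big),\qquad |\mathbf h|=|j_1(\omega r)|\sin\vartheta ,$$
where $\vartheta$ is the angle from $\mathbf p$. The wall requires $j_1(\omega d)=0$, that is, $\omega d=x_n$. Moreover,
$$\mathbf e(0)=\tfrac23\mathbf p,\qquad \int_B|\mathbf e|^2=\int_B|\mathbf h|^2=Vj_0(x_n)^2=\frac V{1+x_n^2}.$$
Inserting the normalized modes in (1) gives (2). ∎

## Conclusions

Equilibrium Planck radiation can be polarized, but the effect is limited by the energy $kT$ divided by the volume of the empty ball around the observer. Theorem 1 gives the exact range of the coherence matrix for all passive linear surroundings. There are two practical consequences.

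– The several-percent effect predicted in [1] is excluded at macroscopic distances, for mirrors, gratings and every other passive linear marker. Obtaining such a contrast requires a departure from equilibrium, such as a receiver or enclosure at another temperature.

– At distances of a few thermal lengths $\ell$, the limits (7) allow appreciable polarization. The extremal systems constructed here produce it through low-frequency fluctuations. For ordinary matter, (11) fixes the optimum as $d/\ell\to\infty$. Its exact value at finite $d/\ell$ remains open.

## APPENDIX: Decomposition of the Planck function

The construction of $F$ follows the interpolation method of Holt and Vaaler [14], in the form developed for truncated exponentials by Carneiro and Gonçalves [15]. The additional step needed here is the two-sided estimate of $Q$. A complete argument is given.

**An auxiliary density.** With $\omega_n=x_n/d$, the product formula for Bessel functions gives
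$$A(z)=\prod_n\Big(1-\frac{z^2}{\omega_n^2}\Big)=1-\frac{z^2d^2}{10}+\dots$$
Take independent random variables with densities $\frac12\omega_ne^{-\omega_n|v|}$, two for each $n$. Their sum converges because $\sum\omega_n^{-2}<\infty$. It has an even continuous density $\rho\ge0$ with
$$\int\rho(v)e^{zv}dv=A(z)^{-2},\qquad|\operatorname{Re}z|<\omega_1 .$$

Fix $0<\gamma<\omega_1$. Separating one summand shows that $\rho(v)\le Ce^{-\gamma|v|}$. The Fourier transform $\hat\rho(y)=A(iy)^{-2}$ decreases in $|y|$ and satisfies $\hat\rho(y)\le(1+y^2d^2/10)^{-2}$.

**Construction of $F$ and $q$.** Put $s(u)=\sum_{n\ge1}\rho(n/T-u)$. This function is nonnegative, bounded, and $O(e^{\gamma u})$ as $u\to-\infty$. Define
$$q_+(z)=z\int_0^\infty e^{-zu}s(u)\,du\quad(\operatorname{Re}z>0),$$
$$q_-(z)=-z\int_{-\infty}^0e^{-zu}s(u)\,du\quad(\operatorname{Re}z<\gamma).$$
In the common strip,
$$q_+(z)-q_-(z)=z\sum_{n\ge1}e^{-nz/T}A(z)^{-2}=\frac{\Theta(z)}{A(z)^2}.$$
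Hence $\Theta-A^2q_+$ and $-A^2q_-$ are restrictions of one entire function $F$, and $F(0)=0$.

For $\operatorname{Re}z\ge\gamma/2$, both $\Theta$ and $q_+$ are $O(|z|)$. For $\operatorname{Re}z\le\gamma/2$, so is $q_-$. Since $|A(z)|\le e^{d|\operatorname{Im}z|}$, the type of $F$ is at most $2d$.

Set $q=q_+$ on the positive half-axis and $q=q_-$ on the negative one. Then (15) holds and $q\ge0$. Also $q(0-)=0$.

**Estimate of $Q$.** Poisson summation, with $\xi_n=2\pi nT$, gives
$$s(u)+s(-u)=\sum_{n\in\mathbb Z}\rho(n/T-u)-\rho(u)=T\sum_{n\in\mathbb Z}\hat\rho(\xi_n)\cos\xi_nu-\frac1{2\pi}\int\hat\rho(y)\cos yu\,dy .$$
For $\omega>0$, multiply by $\omega e^{-\omega u}$ and integrate over $u>0$:
$$Q(\omega)=T\sum_{n\in\mathbb Z}\chi(\xi_n)-\frac1{2\pi}\int_{\mathbb R}\chi(y)\,dy,\qquad \chi(y)=\frac{\omega^2\,\hat\rho(y)}{\omega^2+y^2}.$$

The function $\chi$ is even, positive and decreasing in $|y|$, with $\chi(0)=1$. By the integral test, the terms with $n\ne0$ sum to at most the subtracted integral. Hence $Q\le T$.

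Dropping those terms instead gives
$$Q(\omega)\ge T-\frac1{2\pi}\int_{\mathbb R}\chi\,dy\ge T-\min\Big(\frac\omega2,\ \frac{\sqrt{10}}{4d}\Big).$$
In particular $Q(0+)=T$, so $q(0+)=T$. This proves (5). Finally, $0\le q\le T$ and (15) give $F(\omega)=O(|\omega|^{-4})$ on the real line. ∎
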